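\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.2in]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{corollary}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[thm]{Example}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\aW}{\overline{W}}
\newcommand{\Id}{\mathrm{I}}
\DeclareMathOperator{\Mov}{Mov}
\DeclareMathOperator{\Mod}{Mod}
\DeclareMathOperator{\Fix}{Fix}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\tors}{tors}
\numberwithin{equation}{section}

\begin{document}

\title[Mod-sets in affine Coxeter groups]{An elementary approach to mod-sets \\ in affine Coxeter groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

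\begin{abstract}
Let $w$ be an element of a finite Weyl group with coroot lattice $R^\vee$. Mili\'cevi\'c, Schwer, and Thomas proved that the rank of the mod-set $(\Id-w)R^\vee$, the dimension of the move-set of $w$, and the reflection length of $w$ all agree. We give a one-page proof which quotes nothing beyond linear algebra. In particular, it does not use Carter's lemma, simple systems, or the structure of point stabilizers. We then recover the description of mod-sets in types $A$, $B$, $C$, and $D$ by solving a single recurrence, and we give a type-free formula for the index of the mod-set in the lattice of points of $R^\vee$ on the move-set.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Carter~\cite{Car72} classified the conjugacy classes of finite Weyl groups by factoring elements into as few reflections as possible. Representatives of minimal Coxeter length were later studied by Geck and Pfeiffer~\cite{GP00} in finite Coxeter groups, and by He and Nie~\cite{HN14} in affine ones. More recently, Mili\'cevi\'c, Schwer, and Thomas~\cite{MSTa,MSTb} described whole conjugacy classes of affine Coxeter groups geometrically; see also the visualizations of Herron and Thomas~\cite{HT26}.

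Let $\aW = T \rtimes W$ be an affine Coxeter group acting on a Euclidean space $V$. Here $W$ is the finite Weyl group, and $T$ consists of the translations $t^\lambda$ with $\lambda$ in the coroot lattice $R^\vee$. The identity $t^\mu (t^\lambda w) t^{-\mu} = t^{\lambda + (\Id - w)\mu}w$ shows that conjugation by translations is governed by the \emph{mod-set} of $w \in W$, an integral version of its \emph{move-set}:
\[
\Mod(w) = (\Id - w)R^\vee, \qquad \Mov(w) = (\Id - w)V.
\]
Following~\cite{MSTa}, we say that $w$ \emph{fills its move-set} when the group
\[
G(w) = (\Mov(w) \cap R^\vee)/\Mod(w)
\]
is trivial. The purpose of this paper is to give short, self-contained proofs of the theorems of~\cite{MSTa} on mod-sets.

\subsection{Mod-sets and move-sets}

Write $\ell_\cR(w)$ for the \emph{reflection length} of $w$, the least number of reflections of $W$ with product $w$. Our main goal is a new proof of~\cite[Theorem~1.8]{MSTa}, which reads as follows.

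\begin{thm}\label{thm:main}
For every affine Coxeter group $\aW = T \rtimes W$ and every $w \in W$,
\[
\rk_\Z \Mod(w) = \dim_\R \Mov(w) = \ell_\cR(w).
\]
\end{thm}

The two equalities can be treated independently. The first has nothing to do with reflections, and is part of the following general statement.

\begin{thm}\label{thm:lattice}
Let $L$ be the $\Z$-span of a basis of $V$, and let $g \colon V \to V$ be a linear map with $gL \subseteq L$. Put $\Mod_L(g) = (\Id - g)L$ and $\Mov(g) = (\Id - g)V$. Then:
\begin{enumerate}
\item $\rk_\Z \Mod_L(g) = \dim_\R \Mov(g)$; and
\item $(\Mov(g) \cap L)/\Mod_L(g)$ is finite, and is the torsion subgroup of $L/\Mod_L(g)$.
\end{enumerate}
In particular, $\Mod_L(g) = \Mov(g) \cap L$ exactly when $L/\Mod_L(g)$ is torsion-free.
\end{thm}

\begin{rmk}
Theorem~\ref{thm:lattice} contains~\cite[Corollary~1.9 and Theorem~3.7]{MSTa}. It applies to the translation lattice of any crystallographic group, whether or not that group lies in an affine Coxeter group. This answers the question raised in~\cite[Remark~1.13]{MSTa}.
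\end{rmk}

For the second equality, we follow a fixed vector of $w$ around the closed path traced by a shortest reflection factorization. We choose the factorization whose path is highest for a linear height function. At the lowest vertex of this path there are two inequalities, and multiplying them together does all of the work.

\subsection{Structure of mod-sets}

The finer structure of $\Mod(w)$ is determined in~\cite{MSTa} one type at a time, by row and column operations. The four classical types can instead be handled together. In these types $w$ is a signed permutation, say with positive cycles of lengths $\beta_1,\dots,\beta_p$ and negative cycles of lengths $\gamma_1,\dots,\gamma_q$. Thus $q = 0$ in type $A$, and $q$ is even in type $D$. Put
\begin{equation}\label{eq:d}
\kappa = \begin{cases} 0 & \text{in type } A,\\ 1 & \text{in type } C,\\ 2 & \text{in types } B \text{ and } D,\end{cases}
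\qquad\text{and}\qquad d = \gcd(\kappa,\beta_1,\dots,\beta_p).
\end{equation}
Theorem~\ref{thm:equations} gives equations and a basis for every classical mod-set. It has the following consequence.

\begin{thm}\label{thm:classical}
Let $W$ be of classical type and let $w \in W$. Then $R^\vee/\Mod(w)$ is isomorphic to $G(w) \oplus \Z^{p-1}$ in type $A$ and to $G(w) \oplus \Z^p$ otherwise, and
\[
G(w) \cong \begin{cases}
\Z/d\Z & \text{if } q = 0,\\
(\Z/2\Z)^q & \text{if } q \geq 1 \text{ and } \kappa = 1,\\
(\Z/2\Z)^{q-1} & \text{if } q \geq 1,\ \kappa = 2, \text{ and } d = 1,\\
(\Z/2\Z)^q & \text{if } q \geq 1,\ d = 2, \text{ and all } \gamma_k \text{ have the same parity},\\
(\Z/2\Z)^{q-2} \oplus \Z/4\Z & \text{if } d = 2 \text{ and both parities occur among the } \gamma_k.
\end{cases}
\]
\end{thm}

\begin{corollary}\label{cor:fill}
In the classical types, $w$ fills its move-set if and only if either $d = 1$ and $q = 0$, or $W$ is of type $B$ and $d = q = 1$.
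\end{corollary}

Knowing $R^\vee/\Mod(w)$ is the same as knowing the Smith normal form of $\Id - w$. Together with Theorem~\ref{thm:equations}, these statements therefore recover Theorems 1.14, 1.17, 1.20, and 1.23 of~\cite{MSTa} and their corollaries. They also supply bases in the cases $p,q \geq 1$ of types $B$ and $D$, which are treated there through examples.

Our last result holds in all types, and so decides filling in the exceptional ones too. Let $P$ be the weight lattice, and let $\tors$ denote the torsion subgroup.

\begin{thm}\label{thm:index}
Every $w \in W$ can be written as $w = s_{\xi_1} \cdots s_{\xi_k}$ with linearly independent roots $\xi_1,\dots,\xi_k$. For any such factorization,
\[
|G(w)| = \Bigl|\tors\Bigl(R^\vee \big/ \sum_i \Z\xi_i^\vee\Bigr)\Bigr| \cdot \Bigl|\tors\Bigl(P \big/ \sum_i \Z\xi_i\Bigr)\Bigr|.
\]
Hence $w$ fills its move-set if and only if the $\xi_i^\vee$ extend to a basis of $R^\vee$ and the $\xi_i$ extend to a basis of $P$.
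\end{thm}

\begin{rmk}
In the exceptional types, \cite[Section~8]{MSTa} tabulates Smith normal forms found by computer. Theorem~\ref{thm:index} gives the product of the nonzero entries of each of these forms. We do not rederive the individual entries.
\end{rmk}

\subsection{Discussion of related work}

The equality $\dim \Mov(w) = \ell_\cR(w)$ is due to Carter \cite[Lemma~2]{Car72}. His proof depends on the theorem that the pointwise stabilizer of a subspace is generated by reflections. That theorem is usually reached through simple systems and the length function~\cite[Sections~1.3--1.12]{Hum90}. The proof of Theorem~\ref{thm:main} in~\cite{MSTa} starts from Carter's results, computes the ranks of the lattices cut out by intersections of mirrors, and then repeats one of Carter's arguments over $\Z$. Dermenjian and Evetts~\cite{DE25} use similar ideas to compute the growth of conjugacy classes, and they too quote the linear independence of the roots in a shortest factorization.

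Here that whole chain is replaced by the Smith normal form and Lemma~\ref{lem:mirror}. The statement of this lemma is classical, as it amounts to $W$ acting freely on its chambers. The induction which follows it, removing one reflection at a time, is in the spirit of Carter's. The idea of improving a path by rewriting two adjacent reflections (a \emph{Hurwitz move}) comes from Baumeister, Dyer, Stump, and Wegener~\cite[Proposition~2.2]{BDSW14}, who build on Dyer~\cite{Dye01}. They measure height by Coxeter length and rely on the theory of reflection subgroups. Our contribution is to use a linear height on an orbit, which removes the need for any Coxeter theory. We have not seen this form of the argument elsewhere.

The group $G(w)$ is also the component group of the fixed set of $w$ on the torus $V/R^\vee$. These fixed sets were computed, as part of the study of extended quotients, by Niblo, Plymen, and Wright in types $A$ and $E_6$~\cite{NPW16,NPW22}, and by Majda, Niblo, Plymen, and Wright in types $B$, $C$, and $D$~\cite{MNPW26}. Like the latter authors, we work with signed cycles. The identity behind Theorem~\ref{thm:index} is classical for Coxeter elements (see the exercises to~\cite[Chapter~VI, \S1]{Bou02}). Closely related lattice and determinant criteria characterize parabolic quasi-Coxeter elements; see Douvropoulos, Lewis, and Morales~\cite{DLM22}.

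\subsection{Structure of the paper}

Section~\ref{sec:prelim} sets up notation. Theorems~\ref{thm:main} and~\ref{thm:lattice} are proved in Section~\ref{sec:modMove}, which does not depend on anything after it. Section~\ref{sec:classical} treats the classical types, and Section~\ref{sec:exceptional} proves Theorem~\ref{thm:index}. Appendix~\ref{app:conventions} matches our conventions with those of~\cite{MSTa}.

\section{Preliminaries}\label{sec:prelim}

This section lists the notation and the background that we need.

\subsection{Roots, coroots, and reflections}

Let $\Phi$ be a crystallographic root system spanning the $n$-dimensional space $V$, with inner product $(\cdot,\cdot)$. For $\alpha \in \Phi$ put $\alpha^\vee = 2\alpha/(\alpha,\alpha)$ and $s_\alpha v = v - (v,\alpha)\alpha^\vee$. The \emph{mirror} of $s_\alpha$ is the hyperplane that it fixes. The coroots span the $W$-invariant lattice $R^\vee$, whose dual lattice is $P$. The set $\cR = \{ s_\alpha \mid \alpha \in \Phi\}$ is finite, is closed under conjugation in $W$, and generates $W$.

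\subsection{Move-sets and fix-sets}

For an orthogonal map $g$ of $V$, let $\Fix(g) = \ker(\Id - g)$. Then
\begin{equation}\label{eq:det}
\dim \Mov(g) = \codim \Fix(g) \qquad\text{and}\qquad \det g = (-1)^{\codim \Fix(g)}.
\end{equation}
The first formula is rank--nullity. The second holds because $g$ is diagonalizable over $\mathbb{C}$, and its eigenvalues other than $\pm 1$ come in conjugate pairs with product $1$. We also use the existence of the Smith normal form, and the fact that a real vector space is not a finite union of proper subspaces.

\section{Mod-sets and move-sets}\label{sec:modMove}

We compare rank with dimension in Section~\ref{sec:rank}, and dimension with reflection length in Section~\ref{sec:length}.

\subsection{Rank vs dimension}\label{sec:rank}

\begin{proof}[Proof of Theorem~\ref{thm:lattice}]
By the Smith normal form, $L$ has bases $(u_i)$ and $(u_i')$ such that $(\Id - g)u_i = d_i u_i'$, where $d_1,\dots,d_k$ are positive integers and the other $d_i$ vanish. Both are also bases of $V$. Therefore
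\[
\Mod_L(g) = \bigoplus_{i \leq k} \Z d_i u_i', \qquad \Mov(g) = \bigoplus_{i \leq k} \R u_i', \qquad \Mov(g) \cap L = \bigoplus_{i \leq k} \Z u_i',
\]
and every assertion can be read off.
\end{proof}

\subsection{Dimension vs reflection length}\label{sec:length}

\begin{lemma}\label{lem:mirror}
If $w \in W$ and $w \neq \Id$, then every $v \in \Fix(w)$ lies on a mirror.
\end{lemma}

\begin{proof}
Suppose that $v$ lies on no mirror. Then neither does any point of its orbit. Let $k = \ell_\cR(w) \geq 1$. Each factorization $w = r_k \cdots r_1$ with $r_j \in \cR$ traces a closed path
\[
v_0 = v, \qquad v_j = r_j v_{j-1}, \qquad v_k = v.
\]
Put $h(x) = (x,v)$, and among these finitely many factorizations choose one that maximizes $\sum_j h(v_j)$. Let $i$ be the first index at which $h(v_i)$ is least. Since $v_1 \neq v$ and $|v_1| = |v|$, we have $h(v_1) < h(v)$, and so $0 < i < k$.

Write $r = r_i$ and $s = r_{i+1}$. The nonzero vectors $a = v_{i-1} - v_i$ and $b = v_{i+1} - v_i$ are normal to the mirrors of $r$ and $s$, respectively. By the choice of $i$, we have $A = h(a) > 0$ and $B = h(b) \geq 0$. Rewriting $sr$ as $(srs)s$ or as $r(rsr)$ changes only the vertex $v_i$ of the path, which becomes
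\[
s v_{i-1} = v_i + a + b - \frac{2(a,b)}{(b,b)}\, b \qquad\text{or}\qquad r v_{i+1} = v_i + a + b - \frac{2(a,b)}{(a,a)}\, a.
\]
By maximality, neither change increases $h(v_i)$. That is,
\[
0 < A + B \leq \frac{2(a,b)}{(b,b)}\, B \qquad\text{and}\qquad 0 < A + B \leq \frac{2(a,b)}{(a,a)}\, A.
\]
Multiplying these inequalities, and writing $\theta$ for the angle between $a$ and $b$, we obtain
\[
(A+B)^2 \leq 4AB\cos^2\theta \leq (A+B)^2 \cos^2\theta.
\]
Hence $a$ and $b$ are parallel, so $r = s$. These two factors then cancel, contrary to $k = \ell_\cR(w)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The first equality is Theorem~\ref{thm:lattice}(1) with $L = R^\vee$. By~\eqref{eq:det}, it remains to show that $\codim \Fix(w) = \ell_\cR(w)$. A product of $k$ reflections fixes an intersection of $k$ hyperplanes, so $\codim \Fix(w) \leq \ell_\cR(w)$.

For the reverse inequality we induct on $\codim \Fix(w)$, the case $w = \Id$ being trivial. If $w \neq \Id$, then by Lemma~\ref{lem:mirror} the subspace $\Fix(w)$ is covered by finitely many mirrors. It therefore lies in the mirror of a single $r \in \cR$, and so $\Fix(rw) \supseteq \Fix(w)$. This inclusion is strict by~\eqref{eq:det}, since $\det(rw) = -\det w$. Thus
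\[
\ell_\cR(w) \leq 1 + \ell_\cR(rw) \leq 1 + \codim \Fix(rw) \leq \codim \Fix(w). \qedhere
\]
\end{proof}

\section{Classical type mod-sets}\label{sec:classical}

Throughout this section $W$ is of classical type. We state our description of mod-sets in Section~\ref{sec:reps}, illustrate it in Section~\ref{sec:examples}, and prove it, along with Theorem~\ref{thm:classical}, in Section~\ref{sec:proofs}.

\subsection{Conjugacy class representatives and mod-sets}\label{sec:reps}

Put $N = n+1$ in type $A_n$, and $N = n$ in types $B_n$, $C_n$, and $D_n$. In the coordinates of~\cite[Plates I--IV]{Bou02}, the group $W$ acts by signed permutations of the standard basis $e_1,\dots,e_N$ of $\R^N$, without signs in type $A$. With $\kappa$ as in~\eqref{eq:d}, we have
\[
R^\vee = \{ y \in \Z^N \mid y_1 + \dots + y_N \in \kappa\Z \},
\]
and $V$ is the real span of $R^\vee$.

Let $0 = m_0 < m_1 < \dots < m_{p+q} = N$. The $k$th \emph{block} is the set of indices $i$ with $m_{k-1} < i \leq m_k$, and its length is $n_k = m_k - m_{k-1}$. We also set $n_{p+q+1} = 0$. Put $\varepsilon_k = 1$ for $k \leq p$ and $\varepsilon_k = -1$ for $k > p$. We say that $w$ is in \emph{standard form} if on each block
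\[
w e_i = e_{i+1} \quad (m_{k-1} < i < m_k), \qquad w e_{m_k} = \varepsilon_k\, e_{m_{k-1}+1}.
\]
Then $d = \gcd(\kappa,n_1,\dots,n_p)$. Every element of $W$ is conjugate to one in standard form by a signed permutation $g$, unsigned in type $A$. Such a $g$ preserves $R^\vee$, whether or not it lies in $W$, and so $\Mod(gwg^{-1}) = g\Mod(w)$. It is therefore enough to treat standard forms.

We expand vectors as $x = \sum_i c_i b_i$ in the basis of $\Z^N$ given by $b_i = e_i - e_{i+1}$ for $i < N$ and $b_N = e_N$. Thus $c_i = x_1 + \dots + x_i$, and we set $c_0 = 0$. Define linear forms
\[
a_k(x) = c_{m_{k-1}} + c_{m_k} \quad (k > p), \qquad \varphi(x) = \sum_{i=1}^N c_i - \frac12 \sum_{k > p} n_k\, a_k(x).
\]
Finally, let $\mathcal{B}$ be the list consisting of the $b_j$ with $j \notin \{m_1,\dots,m_{p+q}\}$ and the $2b_{m_k}$ with $k > p$, in order of increasing subscript. We \emph{mark} all of these $b_j$, and we mark $2b_{m_k}$ when $n_k + n_{k+1}$ is odd.

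\begin{thm}\label{thm:equations}
Let $w$ be in standard form.
\begin{enumerate}
\item The module $\Mod(w)$ consists of those $x = \sum_i c_i b_i \in \Z^N$ for which
\[
c_{m_k} = 0 \quad (k \leq p), \qquad c_{m_k} \in 2\Z \quad (k > p), \qquad \varphi(x) \in d\Z.
\]
\item A basis of $\Mod(w)$ is obtained from $\mathcal{B}$ by replacing its marked vectors $z_1,\dots,z_l$, if there are any, by $z_1 - z_2,\ \dots,\ z_{l-1} - z_l,\ d z_l$. If $d = 1$, then $\mathcal{B}$ itself is also a basis.
\end{enumerate}
\end{thm}

\subsection{Examples in the classical types}\label{sec:examples}

\begin{example}
In type $A_9$, take blocks of lengths $6$ and $4$, so that $d = 2$. The mod-set is defined by $c_6 = c_{10} = 0$ and $\sum_i c_i \in 2\Z$. It has the basis consisting of $b_i - b_{i+1}$ for $i = 1,2,3,4,7,8$, together with $b_5 - b_7$ and $2b_9$. The quotient $R^\vee/\Mod(w)$ is $\Z/2\Z \oplus \Z$. Compare the matrix computation in~\cite[Example~4.4]{MSTa}.
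\end{example}

\begin{example}\label{eg:B9}
In type $B_9$, take two negative cycles, on blocks of lengths $5$ and $4$. Again $d = 2$. Every vector of $\mathcal{B}$ is marked except $2b_9$, so $\Mod(w)$ has the basis
\[
b_1 - b_2,\quad b_2 - b_3,\quad b_3 - b_4,\quad b_4 - 2b_5,\quad 2b_5 - b_6,\quad b_6 - b_7,\quad b_7 - b_8,\quad 2b_8,\quad 2b_9.
\]
The two lengths differ in parity, and $R^\vee/\Mod(w) \cong \Z/4\Z$.
\end{example}

\subsection{Proofs in the classical types}\label{sec:proofs}

\begin{proof}[Proof of Theorem~\ref{thm:equations}]
Given $x = \sum_i c_i b_i$, we solve $(\Id - w)y = x$ for $y \in \R^N$. At an index $i$ which is not the first in its block, the equation reads $y_i - y_{i-1} = c_i - c_{i-1}$. So there is a constant $t_k$ such that $y_i = c_i - t_k$ throughout the $k$th block. At the first index $i$ of that block the equation reads $y_i - \varepsilon_k y_{m_k} = c_i - c_{i-1}$, which becomes
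\begin{equation}\label{eq:block}
c_{m_{k-1}} - t_k = \varepsilon_k (c_{m_k} - t_k).
\end{equation}
For $k \leq p$, these equations say that $0 = c_{m_0} = \dots = c_{m_p}$, and they leave $t_k$ free. For $k > p$, they say that $t_k = a_k(x)/2$. Consequently
\[
\sum_i y_i = \varphi(x) - \sum_{k \leq p} n_k t_k.
\]

Now let $x \in \Z^N$. Then $y$ lies in $R^\vee$ exactly when all $t_k$ are integers and this sum lies in $\kappa\Z$. As $c_{m_p} = 0$, the $t_k$ with $k > p$ are all integers exactly when the $c_{m_k}$ are all even. Integers $t_1,\dots,t_p$ which put the sum in $\kappa\Z$ exist exactly when $\varphi(x) \in d\Z$. This proves~(1).

The list $\mathcal{B}$ is a basis of the lattice defined by the first two conditions in~(1). On it, $\varphi$ takes the values $\varphi(b_j) = 1$ and $\varphi(2b_{m_k}) = 2 - n_k - n_{k+1}$. Vectors of the second kind occur only if $q \geq 1$, and then $d$ divides $2$. So modulo $d$, the form $\varphi$ is $1$ on marked vectors and $0$ on unmarked ones. The third condition in~(1) thus says that the coefficients of the marked vectors sum to a multiple of $d$, which gives~(2).
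\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:classical}]
We may take $w$ in standard form. We have $\Mov(w) = (\Id - w)\R^N$, also in type $A$, where $w$ fixes $e_1 + \dots + e_N$. Solving~\eqref{eq:block} over $\R$ therefore shows that $\Mov(w)$ is cut out of $\R^N$ by the $p$ equations $c_{m_1} = \dots = c_{m_p} = 0$. By Theorem~\ref{thm:lattice}, the group $R^\vee/\Mod(w)$ has free rank $n - (N - p)$ and torsion subgroup $G(w)$, as claimed. Moreover,
\[
\Mov(w) \cap R^\vee = \{ x \in \Z^N \mid c_{m_1} = \dots = c_{m_p} = 0,\ c_N \in \kappa\Z \}.
\]
By Theorem~\ref{thm:equations}(1), the homomorphism
\[
\Psi \colon \Mov(w) \cap R^\vee \to (\Z/2\Z)^q \oplus \Z/2d\Z, \qquad \Psi(x) = \bigl(a_{p+1}(x),\dots,a_{p+q}(x);\, 2\varphi(x)\bigr),
\]
has kernel $\Mod(w)$. We identify $G(w)$ with its image.

Let $E$ be the projection of $G(w)$ to $(\Z/2\Z)^q$. The $a_k$ are obtained from the $c_{m_k}$ with $k > p$ by a unitriangular change of variables, and $\sum_k a_k \equiv c_N \pmod 2$. Hence $E$ is all of $(\Z/2\Z)^q$ if $\kappa = 1$, and is the subgroup of vectors with sum zero if $\kappa = 2$.

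The kernel of $G(w) \to E$ lies in $2\Z/2d\Z$, since $\varphi(x)$ is an integer when all $a_k(x)$ are even. We claim that it equals this group. For this we may assume $d > 1$, and it suffices to find a marked vector, since $\Psi$ sends any such vector to $(0;2)$. If some $n_k \geq 2$, then some $b_j$ is marked. If all $n_k = 1$, then $d > 1$ forces $p = 0$, and $2b_N$ is marked. We thus have an exact sequence
\[
0 \to \Z/d\Z \to G(w) \to E \to 0,
\]
which settles the cases $q = 0$ and $d = 1$.

In the remaining case $q \geq 1$ and $d = \kappa = 2$, so $|G(w)| = 2^q$. In $(\Z/2\Z)^q \oplus \Z/4\Z$ we have
\[
2\Psi(x) = \Bigl(0;\ 2\sum_{k > p} n_k\, a_k(x)\Bigr).
\]
The form $\sum_{k>p} n_k a_k$ vanishes modulo $2$ on $E$ exactly when the $n_k$ with $k > p$ all have the same parity. If they do, then $2G(w) = 0$, and so $G(w) \cong (\Z/2\Z)^q$. Otherwise $2G(w)$ has order $2$, and so $G(w) \cong (\Z/2\Z)^{q-2} \oplus \Z/4\Z$.
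\end{proof}

Corollary~\ref{cor:fill} lists the cases in which the group just computed is trivial.

\section{Exceptional types}\label{sec:exceptional}

In this section we prove the type-free Theorem~\ref{thm:index} and apply it in types $E_7$ and $E_8$.

\begin{proof}[Proof of Theorem~\ref{thm:index}]
If $w = s_{\xi_1} \cdots s_{\xi_k}$ with $k = \ell_\cR(w)$, then the intersection of the $k$ mirrors lies in $\Fix(w)$, which has codimension $k$ by Theorem~\ref{thm:main}. So the $\xi_i$ are linearly independent.

Now take any factorization with independent roots, and put $\eta_i = s_{\xi_1} \cdots s_{\xi_{i-1}} \xi_i^\vee$. The telescoping sum $\Id - w = \sum_i s_{\xi_1} \cdots s_{\xi_{i-1}} (\Id - s_{\xi_i})$ gives
\begin{equation}\label{eq:telescope}
(\Id - w)\lambda = \sum_{i=1}^k (\lambda,\xi_i)\, \eta_i \qquad (\lambda \in V).
\end{equation}
Since $\eta_i \in \xi_i^\vee + \sum_{j<i} \Z\xi_j^\vee$, the $\eta_i$ form a basis of $M = \sum_i \Z\xi_i^\vee$. By~\eqref{eq:telescope} and the independence of the $\xi_i$, the move-set is the real span of $M$, and
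\[
\Mod(w) \subseteq M \subseteq \Mov(w) \cap R^\vee.
\]
The second inclusion has quotient $\tors(R^\vee/M)$. By~\eqref{eq:telescope}, the first has quotient isomorphic to the finite cokernel of the map $R^\vee \to \Z^k$ given by $\lambda \mapsto ((\lambda,\xi_i))_i$. This map is the transpose of the map $\Z^k \to P$ sending the standard basis to the $\xi_i$. A matrix and its transpose have the same nonzero invariant factors, so this cokernel has order $|\tors(P/\sum_i \Z\xi_i)|$. Multiplying the two indices gives the formula. The last assertion follows because independent vectors in a lattice extend to a basis exactly when the quotient by their span is torsion-free.
\end{proof}

\begin{example}
In type $E_7$, with the simple roots $\alpha_i$ numbered as in~\cite{Bou02}, let $w = s_{\alpha_2}s_{\alpha_5}s_{\alpha_7}$. The first factor in Theorem~\ref{thm:index} is $1$. The second is $2$, because the root lattice has index $2$ in $P$ and $\frac12(\alpha_2 + \alpha_5 + \alpha_7) \in P$. So $|G(w)| = 2$.
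\end{example}

\begin{example}
In type $E_8$, identify roots with coroots, so that $P = R^\vee$. From the simple roots together with the highest root, omit a simple root which has coefficient $m$ in the highest root. The other eight roots span a sublattice of index $m$. The product $w$ of their reflections, in any order, therefore has $|G(w)| = m^2$. For $m = 5$ and $m = 6$, compare the Smith normal forms ending in $(5,5)$ and $(6,6)$ in~\cite[Section~8]{MSTa}.
\end{example}

\appendix

\section{Conventions for representatives and coordinates}\label{app:conventions}

This appendix translates Section~\ref{sec:classical} into the notation of~\cite{MSTa}.

The simple coroots are $\alpha_i^\vee = b_i$, except that $\alpha_n^\vee = 2b_n$ in type $B$ and $\alpha_n^\vee = b_{n-1} + 2b_n$ in type $D$. Consider the representative $w'$ indexed in~\cite{MSTa} by $(\beta,\gamma)$, where $\gamma$ is empty in type $A$ and is called $\delta$ in type $D$. Let $w$ be the standard form with block lengths $\beta_1,\dots,\beta_p,\gamma_q,\dots,\gamma_1$. Multiplying out the word for $w'$ shows that it agrees with $w$ on the first $p$ blocks and with $w^{-1}$ on the others. Hence $\Id - w' = (\Id - w)g$, where $g$ is the identity on the first $p$ blocks and is $-w^{-1}$ on the others. Since $g$ preserves $R^\vee$, we get $\Mod(w') = \Mod(w)$. The additional representatives $w_{\beta^-}$ in type $D$ are obtained by conjugating with the sign change of $e_n$.

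In types $A$ and $C$, Theorem~\ref{thm:equations} now gives exactly the equations and bases of~\cite[Theorems~1.14 and~1.17]{MSTa}. The set called $J_\beta$ there consists of the non-final indices of the first $p$ blocks, and $I_\gamma = \{ m_k \mid k > p\}$.

In types $B$ and $D$, our bases differ in general from the lists in~\cite[Theorems~6.2, 7.2, and~7.3]{MSTa}, and take their place. We note that one of those lists needs a correction. For $\gamma = (4,5)$ in type $B_9$, the list in~\cite[Theorem~6.2(1)]{MSTa} contains $2\alpha_5^\vee + \alpha_9^\vee = 2b_5 + 2b_9$. This is the situation of Example~\ref{eg:B9}, and $\varphi(2b_5 + 2b_9) = -9$ is odd, so this vector is not in the mod-set.

\end{document}
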